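# Minimal surfaces in $\mathbb S^2\times\mathbb S^2$: the global Gauss map correspondence and surfaces of constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local correspondence of Torralbo and Urbano between minimal surfaces of $\mathbb S^2\times\mathbb S^2$ and pairs of minimal surfaces of $\mathbb S^3$ is extended to surfaces of any topology and with any complex points. The surfaces of $\mathbb S^3$ acquire branch points and monodromy. We determine exactly when branch points can be avoided, and show by compact examples that neither feature can be dropped. As an application, every minimal surface of $\mathbb S^2\times\mathbb S^2$ with constant Gauss curvature is shown to be totally geodesic, with no global assumption.

## 1. Introduction

Torralbo and Urbano [TU] showed that two conformal minimal immersions of a Riemann surface into $\mathbb S^3$ with the same Hopf differential determine, through their Gauss maps, a minimal surface of $\mathbb S^2\times\mathbb S^2$. Their converse [TU, Theorem 3] applies to simply connected surfaces without complex points. The last hypothesis is a strong one, since it fails on every compact orientable minimal surface other than a torus. Kobayashi and Zeng [KZ] have treated complex points in the Lagrangian case, and Chai, Kobayashi, Wang and Xie [CKWX] have used the description away from complex points to classify the minimal Willmore surfaces.

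In this paper both hypotheses are removed, and the resulting correspondence is applied to the minimal surfaces of constant Gauss curvature $K$. These were classified in spheres by Bryant [B], and in complex space forms of complex dimension two by Kenmotsu and Masuda [KM]. In $\mathbb S^2\times\mathbb S^2$ they were known to be totally geodesic under any one of the following extra assumptions:

- the surface is Lagrangian [CU];
- the surface lies in a totally geodesic hypersurface [D];
- the normal curvature is also constant ([TU, Proposition 3], [WX]);
- the surface is compact and $K\ge0$ [TU, Theorem 4].

To our knowledge the general case was open, even for compact surfaces with $K<0$.

Section 2 fixes the notation. Section 3 recovers a branched minimal surface of $\mathbb S^3$ from one component of its Gauss map. This step is essentially due to Aiyama and Akutagawa [AA] (see also [AAMU]), and we include a short proof in the form we need. Section 4 contains the correspondence, Section 5 the compact examples, and Section 6 the classification of the surfaces of constant curvature. In summary:

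> 1. *Apart from the slices, every minimal surface of $\mathbb S^2\times\mathbb S^2$ is congruent to the Gauss map of an equivariant pair of branched minimal surfaces of $\mathbb S^3$. The pair can be taken unbranched if and only if at most one of the four types of complex point occurs (Theorem 1).*
> 2. *There are compact examples for which the monodromy is necessarily infinite, and others for which branch points are unavoidable (Proposition 2).*
> 3. *A minimal surface of $\mathbb S^2\times\mathbb S^2$ with constant Gauss curvature is congruent to an open piece of a slice, the diagonal or the Clifford torus (Theorem 2).*

The hardest point is the case $K<0$ of the third statement, and it depends on the complex points. We continue the metrics of the two surfaces of $\mathbb S^3$ and of their polar surfaces to the whole hyperbolic plane. We then show that a complex point must appear, and that all four metrics would have to degenerate there.

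## 2. Preliminaries

All surfaces are connected. We regard $\mathbb S^3$ as the group of unit quaternions, orient $\mathbb R^4$ by $(1,\mathbf i,\mathbf j,\mathbf k)$, and take $\mathbb S^2$ to be the sphere of unit imaginary quaternions. Its complex structure at $p$ is $X\mapsto pX=p\times X$.

The *Kähler functions* of an immersion $\Phi=(\Phi_1,\Phi_2):\Sigma\to\mathbb S^2\times\mathbb S^2$ of an oriented surface are
$$C_1=\operatorname{Jac}\Phi_1+\operatorname{Jac}\Phi_2,\qquad C_2=\operatorname{Jac}\Phi_1-\operatorname{Jac}\Phi_2 .$$
A *complex point* is a solution of one of the four equations
$$C_1=1,\qquad C_1=-1,\qquad C_2=1,\qquad C_2=-1. \tag{2.1}$$
The immersion is *complex* if one of them holds identically, and *Lagrangian* if $C_1\equiv0$ or $C_2\equiv0$. The isometries of $\mathbb S^2\times\mathbb S^2$ are generated by $O(3)\times O(3)$ and the exchange of the factors. They permute the equations (2.1), and the maps $(p,p')\mapsto(\pm p,\pm p')$ do so transitively. For compact $\Sigma$ we write $d_i=\deg\Phi_i$.

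The totally geodesic surfaces are, up to congruence, the slices $\mathbb S^2\times\{p\}$, the diagonal $\mathbf D$ and the product $\mathbf T$ of two great circles. Their curvatures are $1$, $1/2$ and $0$. By [TU, Proposition 3], *a minimal surface with $C_1$ and $C_2$ constant is congruent to an open piece of one of them.*

A *branched minimal immersion* $\phi:\Sigma\to\mathbb S^3$ of a Riemann surface is a non-constant weakly conformal harmonic map. Its unit normal $N$ is chosen so that $(\phi_x,\phi_y,\phi,N)$ is positive, where $z=x+iy$ is a complex coordinate. It extends smoothly across the branch points, and is called the *polar* of $\phi$. The Hopf differential and the Gauss maps of $\phi$ are
$$\Theta_\phi=\langle\phi_z,N_z\rangle\,dz^2,\qquad \nu^+_\phi=N\bar\phi,\qquad \nu^-_\phi=\bar\phi N .$$
Up to isometries of $\mathbb S^2$, these are the Gauss maps of [TU]. Indeed, for an oriented orthonormal tangent frame $e_1,e_2$, the $2$-vectors $e_1\wedge e_2\pm\phi\wedge N$ act on $\mathbb R^4$ as left multiplication by $N\bar\phi$ and as right multiplication by $-\bar\phi N$, respectively.

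Quaternionic conjugation reverses orientation, so the normal of $\bar\phi$ is $-\bar N$. Hence
$$\nu^+_{\bar\phi}=\nu^-_\phi,\qquad \Theta_{\bar\phi}=-\Theta_\phi. \tag{2.2}$$

## 3. Structure equations

For a smooth map $F:\Sigma\to\mathbb S^2$ put
$$P_F=\tfrac12(F_x-FF_y),\qquad M_F=\tfrac12(F_x+FF_y)=P_{-F}.$$
These are the complex linear and antilinear parts of $dF$, evaluated on $\partial_x$. With $\star dx=dy$ and $\star dy=-dx$, consider the globally defined $1$-form
$$\omega_F=\tfrac12(\star dF-F\,dF)=-FP_F\,dx+P_F\,dy .$$

**Proposition 1** (cf. [AA]). *Let $\Sigma$ be a simply connected Riemann surface.*

*(i) If $F:\Sigma\to\mathbb S^2$ is harmonic and $P_F\not\equiv0$, then $d\psi=\psi\,\omega_F$ has a solution $\psi:\Sigma\to\mathbb S^3$, unique up to left multiplication by a constant. It is a branched minimal immersion with*
$$\nu^-_\psi=F,\qquad \Theta_\psi=-\tfrac i2\langle F_z,F_z\rangle\,dz^2 .$$
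*The metrics induced by $\psi$ and by its polar are $|P_F|^2|dz|^2$ and $|M_F|^2|dz|^2$.*

*(ii) If $\psi:\Sigma\to\mathbb S^3$ is a branched minimal immersion, then $F=\nu^-_\psi$ is harmonic and $d\psi=\psi\,\omega_F$.*

*Proof.* Write $P=P_F$, $M=M_F$ and $\omega=\omega_F$. From $F_x=P+M$ and $F_y=F(P-M)$ we get
$$F_x\times F_y=(|P|^2-|M|^2)F,\qquad |dF|^2=2(|P|^2+|M|^2).\tag{3.1}$$
Moreover $d\omega=(\frac12\Delta F-F_x\times F_y)\,dx\wedge dy$ and $\omega\wedge\omega=2|P|^2F\,dx\wedge dy$, where $\Delta=\partial_x^2+\partial_y^2$. Therefore
$$d\omega+\omega\wedge\omega=\tfrac12(\Delta F+|dF|^2F)\,dx\wedge dy. \tag{3.2}$$

(i) Existence and uniqueness follow from (3.2). Since $\psi_x=-\psi FP$ and $\psi_y=\psi P$, the map $\psi$ is weakly conformal, with metric $|P|^2|dz|^2$ and normal $N=\psi F$. The divergence of $\omega$ is $-\frac12F\times\Delta F=0$. Hence $\Delta\psi=-2|P|^2\psi$, and $\psi$ is harmonic.

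Next, $dN=\psi(\omega F+dF)=N\omega_{-F}$, which gives the metric of the polar. Finally $\omega(\partial_z)=-\frac12(iF_z+F\times F_z)$, so
$$\langle\psi_z,N_z\rangle=\langle\omega(\partial_z),\omega(\partial_z)\times F+F_z\rangle=-\tfrac i2\langle F_z,F_z\rangle .$$

(ii) Let $\eta=\bar\psi\,d\psi=\eta_1dx+\eta_2dy$. Conformality and the choice of $N$ give $\eta_2=F\eta_1$. Away from the branch points $dF=F\eta-\eta\circ S$, where $S$ is the shape operator. The first term is complex linear. The second is antilinear, because $S$ is symmetric and traceless. Thus $P=F\eta_1$, that is, $\eta=\omega$, and this holds everywhere by continuity. By (3.2), $F$ is harmonic. ∎

Now let $\Phi:\Sigma\to\mathbb S^2\times\mathbb S^2$ be a conformal minimal immersion. Its components are harmonic, and its Hopf differential is the holomorphic differential $\Theta=q\,dz^2$, where
$$q=\langle(\Phi_1)_z,(\Phi_1)_z\rangle=-\langle(\Phi_2)_z,(\Phi_2)_z\rangle .$$
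We set
$$h_1=|P_{\Phi_1}|^2,\quad h_2=|M_{\Phi_1}|^2,\quad h_3=|P_{\Phi_2}|^2,\quad h_4=|M_{\Phi_2}|^2,$$
and let $j\mapsto j'$ be the involution $1\leftrightarrow2$, $3\leftrightarrow4$.

**Lemma 1.** *(i) The induced metric is $h|dz|^2$ with $h=h_1+h_2+h_3+h_4$, and $h_1h_2=h_3h_4=|q|^2$.*

*(ii) The Kähler functions satisfy*
$$1+C_1=\tfrac{2(h_1+h_3)}h,\quad 1-C_1=\tfrac{2(h_2+h_4)}h,\quad 1+C_2=\tfrac{2(h_1+h_4)}h,\quad 1-C_2=\tfrac{2(h_2+h_3)}h .$$

*(iii) Each $h_j$ either vanishes identically or has isolated zeros, of even order. Away from its zeros,*
$$(\log h_j)_{z\bar z}=\tfrac12(h_{j'}-h_j). \tag{3.3}$$

*(iv) If $\Sigma$ is compact of genus $g$ and $h_1\not\equiv0$, the half-orders of the zeros of $h_1$ add up to $2(g-1+d_1)$. The same holds for $h_3$ and $d_2$.*

*Proof.* Parts (i) and (ii) follow from (3.1) and the identity $\langle F_z,F_z\rangle=\langle P,M\rangle+i\langle P,FM\rangle$. Parts (iii) and (iv) are the classical formulas for harmonic maps between surfaces [EW, SY]. They are also the Gauss equation and the Gauss–Bonnet formula for the metrics in Proposition 1. ∎

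In particular the complex points are the zeros of $q$, and $\Phi$ is complex if and only if $q\equiv0$.

## 4. Gauss map of a pair of branched minimal surfaces of $\mathbb S^3$

Let $\Sigma$ be any Riemann surface, with universal cover $\tilde\Sigma$ and deck group $\Gamma$.

**Definition 1.** An *admissible pair* over $\Sigma$ consists of two branched minimal immersions $\phi,\psi:\tilde\Sigma\to\mathbb S^3$, with polars $N,\hat N$, such that:

- (a) $\Theta_\phi=\Theta_\psi$;
- (b) $d\phi$, $dN$, $d\psi$ and $d\hat N$ have no common zero;
- (c) there are homomorphisms $\rho_1,\rho_2:\Gamma\to\mathbb S^3$, the *monodromy*, with $\phi\circ\gamma=\phi\,\overline{\rho_1(\gamma)}$ and $\psi\circ\gamma=\rho_2(\gamma)\psi$ for all $\gamma\in\Gamma$.

The pairs $(\phi,\psi)$ and $(\phi a,b\psi)$, with $a,b\in\mathbb S^3$, are called *equivalent*. The *Gauss map* of the pair is $\nu_{\{\phi,\psi\}}=(\nu^+_\phi,\nu^-_\psi)$.

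**Theorem 1.** *Let $\Sigma$ be a Riemann surface.*

*(i) The Gauss map is a bijection from the equivalence classes of admissible pairs over $\Sigma$ onto the conformal minimal immersions $\Sigma\to\mathbb S^2\times\mathbb S^2$ neither of whose components is constant or antiholomorphic. This set contains every non-complex minimal immersion, and a congruent copy of every complex one whose image is not contained in a slice.*

*(ii) The metric induced by $\nu_{\{\phi,\psi\}}$ is the sum of those induced by $\phi$, $N$, $\psi$ and $\hat N$. Its Hopf differential is $-2i\Theta_\phi$.*

*(iii) A conformal minimal immersion $\Phi$ is congruent to the Gauss map of an admissible pair without branch points if and only if at most one of the equations (2.1) has a solution on $\Sigma$.*

*(iv) If $\Sigma$ is compact of genus $g$, then $\phi$ and $\psi$ have respectively $2(g-1+d_1)$ and $2(g-1+d_2)$ branch points modulo $\Gamma$, counted with multiplicity. For non-complex $\Phi$, the condition in (iii) is equivalent to $|d_1|=|d_2|=g-1$.*

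**Remark 1.** Theorem 3 of [TU] is the case in which $\Gamma$ is trivial and none of the equations (2.1) has a solution.

**Remark 2.** A non-orientable surface is described by applying the theorem to its oriented double cover. An antiholomorphic map $\tau$ with $F\circ\tau=F$ satisfies $\tau^*\omega_F=\omega_{-F}$. So the covering involution exchanges each of $\phi,\psi$ with its polar, up to a constant quaternionic factor.

*Proof.* (i) and (ii). Let $(\phi,\psi)$ be admissible and $\Phi=\nu_{\{\phi,\psi\}}$. The map $\nu^+_\phi$ is unchanged when $\phi$ is multiplied by a constant on the right, and $\nu^-_\psi$ when $\psi$ is multiplied on the left. So $\Phi$ depends only on the equivalence class, and by (c) it descends to $\Sigma$.

By Proposition 1 and (2.2), $\Phi_1$ and $\Phi_2$ are harmonic and
$$d\bar\phi=\bar\phi\,\omega_{\Phi_1},\qquad d\psi=\psi\,\omega_{\Phi_2}, \tag{4.1}$$
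$$\langle(\Phi_1)_z,(\Phi_1)_z\rangle\,dz^2=-2i\Theta_\phi,\qquad \langle(\Phi_2)_z,(\Phi_2)_z\rangle\,dz^2=2i\Theta_\psi. \tag{4.2}$$
Moreover $\phi,N,\psi,\hat N$ induce the metrics $h_j|dz|^2$, $j=1,2,3,4$. Thus (a) says exactly that $\Phi$ is weakly conformal, and (b) says exactly that $d\Phi$ has no zeros. Hence $\Phi$ is a minimal immersion and (ii) holds. As $\phi$ and $\psi$ are not constant, $h_1,h_3\not\equiv0$, which is the stated condition on the components. The equations (4.1) determine the pair up to equivalence, and this proves injectivity.

Conversely, let $\Phi$ be a conformal minimal immersion with $h_1,h_3\not\equiv0$. Solve (4.1) on $\tilde\Sigma$ by Proposition 1. The resulting pair has Gauss map $\Phi$, and satisfies (a) and (b) by the equivalences just noted. The forms $\omega_{\Phi_i}$ are $\Gamma$-invariant, so uniqueness of solutions gives (c).

If $\Phi$ is not complex, then $h_1h_2=h_3h_4\not\equiv0$. If $\Phi$ is complex and not contained in a slice, neither component is constant, and we can arrange $h_1,h_3\not\equiv0$ by replacing $\Phi_i$ with $-\Phi_i$ where necessary.

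(iii) The pair is unbranched exactly when $h_1,h_3>0$. In that case Lemma 1(ii) shows that only $C_1=1$ can have solutions. Since congruences permute the equations (2.1), the condition is necessary.

If the condition holds, we may assume after a congruence that only $C_1=1$ can have solutions. Using $h_1h_2=h_3h_4$ and Lemma 1(ii), we obtain
$$h_1h=(h_1+h_3)(h_1+h_4)>0,\qquad h_3h=(h_1+h_3)(h_2+h_3)>0 .$$
So the corresponding pair is unbranched.

(iv) The count is Lemma 1(iv). Congruences change $(d_1,d_2)$ only by signs and order. For non-complex $\Phi$, all four immersions $(\pm\Phi_1,\pm\Phi_2)$ are Gauss maps by (i). The last assertion follows. ∎

## 5. Compact minimal surfaces

The next result shows that the monodromy and the branch points in Theorem 1 are both needed.

**Proposition 2.** *(i) There is an embedded minimal torus in $\mathbb S^2\times\mathbb S^2$, without complex points, no finite cover of which is congruent to the Gauss map of a pair with trivial monodromy.*

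*(ii) There is a one-parameter family of pairwise non-congruent minimal immersions of compact surfaces of genus $9$ which are full, non-complex and non-Lagrangian. Each is the Gauss map of a pair with trivial monodromy, and none is congruent to the Gauss map of an unbranched pair.*

*Proof.* (i) Let $\theta(x)$ solve $\theta'=\sqrt{1+\sin^2\theta}$, and consider the helicoid
$$\Phi_2=\cos y\,\mathbf i+\sin y\,\mathbf j,\qquad \Phi_1=\sin\theta(x)\,\Phi_2+\cos\theta(x)\,\mathbf k .$$
It is conformal, and it is harmonic because $\theta''=\sin\theta\cos\theta$. It has no complex points, as $q=1/4$. We have $\theta(x+2\varpi)=\theta(x)+2\pi$, where
$$\varpi=2\int_0^1\frac{dt}{\sqrt{1-t^4}}$$
is the lemniscate constant. Since $\Phi$ determines $y$ and $\theta$ modulo $2\pi$, it embeds the torus $\mathbb C/(2\varpi\mathbb Z+2\pi i\mathbb Z)$.

Along $y=0$ we have $\omega_{\Phi_2}=-\frac12\mathbf j\,dx$. So $\rho_2(2\varpi)$ is conjugate to $\exp(-\varpi\mathbf j)$. This element has infinite order, because $\varpi/\pi$ is transcendental by Schneider's theorem [Sch].

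One component of any congruent immersion is $R\Phi_2$ with $R\in O(3)$. We may take $R\in SO(3)$, since $\Phi_2$ lies in a great circle. Then $\omega_{R\Phi_2}$ is conjugate to $\omega_{\Phi_2}$ by a constant, and the monodromy is again infinite.

(ii) Let $\phi_0:X\to\mathbb S^3$ be Lawson's embedded minimal surface $\xi_{3,1}$ of genus $3$ [L]. By construction it is invariant under a rotation $R$ of order four whose axis meets it orthogonally at four points.

Near each of these points $R$ is $z\mapsto iz$ in a suitable coordinate, so the invariant differential $\Theta_{\phi_0}$ vanishes there to order at least two. As $\Theta_{\phi_0}$ has eight zeros in all, these zeros are double, and $R$ has no further fixed points on $X$. Neither has $R^2$, which has the same axis. By the Riemann–Hurwitz formula, $E=X/\langle R^2\rangle$ is a torus. The double cover $\pi:X\to E$ is branched over a set $B$ of four points. The differential $\Theta_{\phi_0}$ descends to a holomorphic differential on $E$, so $\Theta_{\phi_0}=\pi^*(dw^2)$ for a flat coordinate $w$.

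For small $c>0$ the sets $B$ and $B+c$ are disjoint. Define
$$\Sigma_c=\{(p,p')\in X\times X:\ \pi(p')=\pi(p)+c\}.$$
This is a smooth curve, at each point of which one of the projections $\mathrm{pr}_1,\mathrm{pr}_2$ is a local biholomorphism. Each projection is a double cover of $X$ with eight branch points. So $\Sigma_c$ is connected and has genus $9$.

The maps $\phi_0\circ\mathrm{pr}_1$ and $\phi_0\circ\mathrm{pr}_2$ have the same Hopf differential and no common branch point. They therefore form an admissible pair with trivial monodromy. Let $\Phi^c$ be its Gauss map.

By Theorem 1(iv), $d_1=d_2=-4$. Since $\Theta\not\equiv0$ and $4\ne g-1$, the immersion $\Phi^c$ is not complex and is not congruent to the Gauss map of an unbranched pair. It is full, that is, not contained in a totally geodesic hypersurface $\mathbb S^2\times\mathbb S^1$, because $d_1d_2\neq0$. It is not Lagrangian, because $C_1^2=C_2^2=1$ at the branch points of $\mathrm{pr}_2$.

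Finally, the singular flat metric $|\Theta|$ is invariant under congruences. For $\Phi^c$ it is the pullback of $2|dw|^2$, and its singular points are the points lying over $B\cup(B-c)$. For small $c$ the least distance between two of them is $\sqrt2\,c$. So different small values of $c$ give non-congruent immersions. ∎

## 6. Minimal surfaces of constant curvature

**Theorem 2.** *Let $\Phi:\Sigma\to\mathbb S^2\times\mathbb S^2$ be a minimal immersion with constant Gauss curvature $K$. Then $\Phi$ is totally geodesic. Thus $K$ is $1$, $1/2$ or $0$, and $\Phi(\Sigma)$ is congruent to an open subset of a slice, of $\mathbf D$ or of $\mathbf T$, respectively.*

**Remark 3.** The surface need not be complete or orientable. In particular, no open piece of a hyperbolic plane, of any curvature, admits an isometric minimal immersion into $\mathbb S^2\times\mathbb S^2$.

We will factor a potential of the metric into four positive kernels, one for each of $\phi,N,\psi,\hat N$. The use of such potentials goes back to Calabi's diastasis [C]. The determinant in Lemma 2 comes from the Grassmannian model of loop groups and harmonic maps [SW, Se].

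A holomorphic function $k(z,\zeta)=\sum c_{mn}z^m\zeta^n$ on a bidisc centred at the origin is called *positive* if the matrix $(c_{mn})$ is Hermitian and positive semidefinite. Equivalently, all the finite matrices $(k(z_a,\bar z_b))$ are positive semidefinite. It is called *normalized* if $k(z,0)=k(0,\zeta)=1$. Sums and products of positive functions are positive. If $k$ is positive and normalized, then $k-1$ is positive.

Choose a coordinate centred at a point where every $h_j$ that is not identically zero is nonzero. The $h_j$ are real analytic. We write $h_j(z,\zeta)$ for their holomorphic extensions, the original functions being the restrictions to $\zeta=\bar z$. Let $k_j$ be the normalized germ with
$$4(\log k_j)_{z\zeta}=h_j .$$

**Lemma 2.** *For any minimal immersion, the germs $k_j$ are positive.*

*Proof.* By symmetry take $j=1$. If $h_1\equiv0$ then $k_1=1$, so assume $h_1(0)>0$. Put $\alpha_n=\frac14(-1)^{n+1}(\log h_1)_z$ for $n\in\mathbb Z$. Put $\beta_n=\frac12\sqrt{h_1}$ for even $n$, and $\beta_n=q/(2\sqrt{h_1})$ for odd $n$. Define a bounded operator on $\ell^2(\mathbb Z)$ by
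$$Ae_n=\alpha_ne_n+\beta_ne_{n-1}.$$
The integrability conditions of the system $U_z=UA$, $U_{\bar z}=-UA^*$ are
$$(\beta_n)_{\bar z}=(\bar\alpha_{n-1}-\bar\alpha_n)\beta_n,\qquad 2\operatorname{Re}(\alpha_n)_{\bar z}=|\beta_n|^2-|\beta_{n+1}|^2 .$$
They hold because $q$ is holomorphic, $|q|^2=h_1h_2$, and $h_1$ satisfies (3.3). Let $U$ be the solution with $U(0)=I$. It is unitary.

Split $\ell^2(\mathbb Z)=\mathcal H_1\oplus\mathcal H_2$, where $\mathcal H_1$ is spanned by the $e_n$ with $n\ge0$, and write operators in blocks. Near $0$ the blocks $U_{11}$ and $U_{22}$ are invertible, and we set $Z=U_{21}U_{11}^{-1}$. Since $A^*$ preserves $\mathcal H_1$,
$$Z_{\bar z}=0,\qquad Z_z=(U_{22}-ZU_{12})A_{21}U_{11}^{-1}.$$
The block $A_{21}$ has rank one and norm $\beta_0$, and $Z(0)=0$. So $Z$ is a holomorphic function with values in the Hilbert–Schmidt operators.

Unitarity of $U$ gives
$$U_{12}=-Z^*U_{22},\qquad (I+Z^*Z)^{-1}=U_{11}U_{11}^*,\qquad (I+ZZ^*)^{-1}=U_{22}U_{22}^* .$$
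Hence $U_{22}^*Z_zU_{11}=A_{21}$, and
$$\bigl(\log\det(I+Z^*Z)\bigr)_{z\bar z}=\operatorname{tr}\bigl[(I+Z^*Z)^{-1}(Z_z)^*(I+ZZ^*)^{-1}Z_z\bigr]=\|A_{21}\|_{HS}^2=\tfrac14h_1 .$$
As $Z(0)=0$, it follows that
$$k_1(z,\bar w)=\det\bigl(I+Z(w)^*Z(z)\bigr)=\sum_{m\ge0}\langle\Lambda^mZ(z),\Lambda^mZ(w)\rangle_{HS},$$
which is positive. ∎

*Proof of Theorem 2.* We may assume that $\Sigma$ is oriented. Choose the coordinate so that $h=4(1+K|z|^2)^{-2}$. Then
$$k_1k_2k_3k_4=k:=(1+Kz\zeta)^{1/K},$$
which is read as $e^{z\zeta}$ when $K=0$. Write $k=\sum c_n(z\zeta)^n$.

By Lemma 2, the functions $k$, $k_j$ and $k-k_j=k_j\bigl(\prod_{l\ne j}k_l-1\bigr)$ are positive. So the coefficient of $z^m\zeta^n$ in $k_j$ has modulus at most $\sqrt{c_mc_n}$. Consequently $k_j$ extends to $\Omega\times\Omega$, where $\Omega$ is the disc of convergence of $\sum c_nt^{2n}$. There the Cauchy–Schwarz inequality gives
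$$|k_j(z,\zeta)|^2\le k(z,\bar z)\,k(\bar\zeta,\zeta). \tag{6.1}$$

**The case $K>0$.** All the $c_n$ are non-negative, so $1/K$ is an integer. Then the $k_j$ are polynomials dividing $k$, and hence powers of the irreducible polynomial $1+Kz\zeta$.

**The case $K=0$.** The $k_j$ are entire and have no zeros. By (6.1), $\operatorname{Re}\log k_j\le\frac12(|z|^2+|\zeta|^2)$. So $\log k_j$ is a polynomial of degree at most two. It vanishes on both axes, and is therefore a multiple of $z\zeta$.

In both cases the ratios $h_j/h$ are constant near $0$. By Lemma 1(ii) and analyticity, $C_1$ and $C_2$ are constant on $\Sigma$, and [TU, Proposition 3] gives the conclusion.

**The case $K<0$.** We derive a contradiction. Rescale the coordinate so that $\Omega$ is the unit disc $\mathbb D$ and $k=(1-z\zeta)^{-s}$, with $s=-1/K$. For a holomorphic function $f$ on $\mathbb D$ write $f^*(\zeta)=\overline{f(\bar\zeta)}$.

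Let $\mathcal S$ be the set of all quadruples $(k_1,\dots,k_4)$ of positive normalized functions on $\mathbb D^2$, with product $k$, such that the functions $h_j=4(\log k_j)_{z\zeta}$ satisfy
$$h_j(h_j)_{z\zeta}-(h_j)_z(h_j)_\zeta=\tfrac12h_j^2(h_{j'}-h_j),\qquad h_1h_2=h_3h_4. \tag{6.2}$$
The $k_j$ have no zeros, since $k$ has none, so the $h_j$ are holomorphic on $\mathbb D^2$. By Lemma 1 and analytic continuation, the quadruple of $\Phi$ belongs to $\mathcal S$.

For any element of $\mathcal S$, the function $G=h_jk_j^2/k_{j'}^2$ satisfies $GG_{z\zeta}=G_zG_\zeta$ by (6.2). So it is the product of a function of $z$ and a function of $\zeta$:
$$h_j=a_j(z)\,b_j(\zeta)\,k_{j'}^2/k_j^2, \tag{6.3}$$
with $a_j,b_j$ holomorphic on $\mathbb D$. In particular, the function $q$ of $\Phi$ extends holomorphically to $\mathbb D$, and $h_1h_2=q(z)q^*(\zeta)$ on $\mathbb D^2$.

*Step 1: no element of $\mathcal S$ has $h_1h_2\equiv0$.*

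Otherwise we may assume, after relabelling, that $h_2=h_4=0$, and so $k_2=k_4=1$. For $j=1,3$, equation (6.3) becomes
$$4\bigl(k_j(k_j)_{z\zeta}-(k_j)_z(k_j)_\zeta\bigr)=a_j(z)b_j(\zeta).$$
Together with the normalization, this determines the Taylor series of $k_j$ recursively. The solution is $k_j=1+\frac14\int_0^za_j\int_0^\zeta b_j$. So the coefficient matrix of $k=k_1k_3$ has rank at most four. But that matrix is diagonal, with infinitely many nonzero entries.

*Step 2: for any automorphisms $g_n$ of $\mathbb D$, a subsequence of $q_n=(q\circ g_n)(g_n')^2$ converges locally uniformly to a function that is not identically zero.*

The bound (6.1) holds for all elements of $\mathcal S$, so $\mathcal S$ is compact for locally uniform convergence. Given an automorphism $g$, put $\tilde k_j(z,\zeta)=k_j(g(z),g^*(\zeta))$. The functions
$$\frac{\tilde k_j(z,\zeta)\,\tilde k_j(0,0)}{\tilde k_j(z,0)\,\tilde k_j(0,\zeta)}$$
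are positive and normalized. Their product is $k$, by the invariance of the hyperbolic metric. They replace $h_j$ by $h_j(g(z),g^*(\zeta))\,g'(z)\,(g^*)'(\zeta)$, which preserves (6.2). So they form an element of $\mathcal S$.

For $g=g_n$, this element has $h_1h_2=q_n(z)q_n^*(\zeta)$. By compactness the $q_n$ are locally bounded. By compactness and Step 1, no subsequence tends to zero.

*Step 3: $q$ has a zero in $\mathbb D$.*

If not, the minimum principle gives points $z_n$ with $|z_n|\to1$ and $|q(z_n)|\le|q(0)|$. Take $g_n$ with $g_n(0)=z_n$. Then $q_n$ has no zeros, and
$$|q_n(0)|=|q(z_n)|(1-|z_n|^2)^2\to0 .$$
By Hurwitz's theorem every limit of the $q_n$ vanishes identically. This contradicts Step 2.

*Step 4: at a zero $z_0$ of $q$, the four functions $a_j$ vanish to the same order.*

By Step 1, $q\not\equiv0$. Let $W\subset\mathbb D$ be a disc centred at $z_0$ that contains no other zero of $q$, and let $W'=W\setminus\{z_0\}$. Choose automorphisms $g_n$ with $|g_n(0)|\to1$. By Step 2, after passing to a subsequence, there is a disc $V\subset\mathbb D$ on which the $|q_n^*|$ are uniformly bounded away from zero. Define
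$$H_j(z,\zeta)=h_j(z,g_n^*(\zeta))\,(g_n^*)'(\zeta),$$
omitting the index $n$. These functions satisfy (6.2), and
$$H_1H_2=H_3H_4=Q_n:=q(z)q_n^*(\zeta).$$
On compact subsets of $W'\times V$, the $Q_n$ are uniformly bounded away from zero. The sum
$$H=\sum_jH_j=\frac{4s\,(g_n^*)'(\zeta)}{(1-z\,g_n^*(\zeta))^2}$$
has no zeros, and tends to zero locally uniformly.

The functions $X_n=H_1/H_3$ and $Y_n=H_1/H_4$ are holomorphic and without zeros on $W'\times V$. We have $H_1^2=Q_nX_nY_n$, and (6.2) gives
$$H=H_1(1+X_n^{-1})(1+Y_n^{-1}),\qquad (\log X_n)_{z\zeta}=-\tfrac12H_1(1-X_n^{-1})(1+Y_n^{-1}).$$
Squaring these identities, we obtain
$$\frac{(X_n+1)^2}{X_n}\,\frac{(Y_n+1)^2}{Y_n}=\frac{H^2}{Q_n}, \tag{6.4}$$
$$\bigl((\log X_n)_{z\zeta}\bigr)^2=\frac{Q_n}{4}\,\frac{(X_n-1)^2}{X_n}\,\frac{(Y_n+1)^2}{Y_n}. \tag{6.5}$$
Equation (6.5) also holds with $X_n$ and $Y_n$ interchanged.

By (6.4), $X_n$ and $Y_n$ omit the three values $0,-1,\infty$. By Montel's theorem, along a subsequence they converge locally uniformly to holomorphic maps from $W'\times V$ to the Riemann sphere. At least one of the limits is identically $-1$. Otherwise both would differ from $-1$ at some point, and there the left side of (6.4) could not tend to zero, as the right side does.

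Say $X_n\to-1$. Then $(\log X_n)_{z\zeta}\to0$, and (6.5) forces $Y_n\to-1$ as well.

Fix $\zeta\in V$ and a circle in $W'$ centred at $z_0$. For large $n$, both $X_n(\cdot,\zeta)$ and $Y_n(\cdot,\zeta)$ have winding number zero along this circle. By (6.3), $H_j(\cdot,\zeta)$ is the product of $a_j$ and a holomorphic function without zeros. So, if $m_j$ is the order of $a_j$ at $z_0$, the argument principle gives $m_1=m_3=m_4$. Since $m_1+m_2=m_3+m_4$, all four orders are equal.

*Conclusion.* By Step 3 there is a zero $z_0$ of $q$, and $m_1+m_2=\operatorname{ord}_{z_0}q>0$. By Step 4 all the $m_j$ are positive. Then (6.3) gives $\sum_jh_j(z_0,\zeta)=0$ for every $\zeta$. This is impossible, because $\sum_jh_j=4s(1-z\zeta)^{-2}$. ∎
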